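# The Boardman–Vogt tensor product is the only biclosed monoidal structure on ∞-operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinich and Moerdijk proved that Lurie's ∞-operads and dendroidal ∞-operads are equivalent as symmetric monoidal ∞-categories, for one particular tensor product on each side. We prove that, for $1\le k\le\infty$, the space of all biclosed $\mathbb E_k$-monoidal structures on the ∞-category of ∞-operads is contractible. Hence any two models of ∞-operads, with any biclosed tensor products, are monoidally equivalent in a unique way. In particular, Lurie's symmetric monoidal structure agrees with that of Barkan and Steinebrunner, a comparison they left open. Uniqueness fails for ∞-operads without nullary operations.

## 1. Introduction

Throughout, "category" means ∞-category and "operad" means coloured symmetric ∞-operad. We write $\mathcal S$, $\mathrm{Cat}$ and $\mathrm{Op}$ for the categories of spaces, categories and operads. The trivial operad on one colour is $\eta$, and $\otimes$ is Lurie's Boardman–Vogt tensor product [HA, §2.2.5]. A monoidal structure is *biclosed* if tensoring with any object, on either side, has a right adjoint. On $\mathrm{Op}$ this means that the tensor product preserves colimits in each variable.

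### Previously known results

* Heuts, Hinich and Moerdijk [HHM] compared Lurie's model with the dendroidal one for operads without nullary operations. Their comparison respects tensor products on homotopy categories.
* Barwick [B] and Chu, Haugseng and Heuts [CHH] obtained an equivalence of the two categories for all operads, without monoidal structures. Ara, Groth and Gutiérrez [AGG] showed that the space of autoequivalences of this category is contractible.
* Hinich and Moerdijk [HM, Theorem 5.1.1] constructed a symmetric monoidal structure on dendroidal operads, and a symmetric monoidal equivalence $\lambda$ from it to Lurie's.
* Barkan and Steinebrunner [BS, Theorem E] constructed a third symmetric monoidal structure, for which the symmetric monoidal envelope $\mathrm{Env}$ is a symmetric monoidal functor. They identified its binary product with Lurie's. The remark following their theorem leaves open whether the two symmetric monoidal structures agree.

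These monoidal comparisons concern specific constructions. To my knowledge, the possible tensor products on $\mathrm{Op}$ have not been classified. The classical precedent is the theorem of Foltz, Lair and Kelly [FLK] that the 1-category of small categories has exactly two biclosed monoidal structures.

### New results

A *product* on $\mathrm{Op}$ is a functor $\star:\mathrm{Op}\times\mathrm{Op}\to\mathrm{Op}$ preserving colimits in each variable. A *unit* for $\star$ is an object $I$ admitting natural equivalences $I\star P\simeq P\simeq P\star I$. We call $\star$ *associative* if there is a natural equivalence $(P\star Q)\star R\simeq P\star(Q\star R)$. No coherence is required of these equivalences.

**Theorem A.** *Let $\star$ be an associative product on $\mathrm{Op}$ with a unit $I$. Then $I\simeq\eta$, and the space of natural equivalences $\star\simeq\otimes$ is contractible.*

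**Theorem B.** *Let $1\le k\le\infty$. The space of biclosed $\mathbb E_k$-monoidal structures on $\mathrm{Op}$ is contractible. So is the space of biclosed $\mathbb E_k$-monoidal categories whose underlying category is equivalent to $\mathrm{Op}$.*

**Corollary C.**

1. *Let $\mathcal C$ and $\mathcal D$ be biclosed $\mathbb E_k$-monoidal categories whose underlying categories are equivalent to $\mathrm{Op}$. Every equivalence $\mathcal C\to\mathcal D$ has a contractible space of $\mathbb E_k$-monoidal refinements.*
2. *Every biclosed monoidal structure on $\mathrm{Op}$ has a contractible space of symmetric monoidal refinements.*
3. *The symmetric monoidal structures of Lurie and of Barkan–Steinebrunner are equivalent. Hence $\mathrm{Env}$ is symmetric monoidal for Lurie's structure.*

The monoidal theorem of [HM] is the existence part of (1) for the functor $\lambda$, for $k=\infty$, and for one pair of structures. We use the underlying equivalence of categories from [HM], but none of its monoidal results. Section 9 shows that Theorem A fails without associativity, and that Theorem B fails without nullary operations.

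Section 3 gives a criterion for recognizing the tensor product of two corollas. Section 4 shows that tensor products of trees have no higher homotopy, which settles all coherence questions. Sections 5 and 6 determine the unit of $\star$ and its values when one argument is a category. Section 7 uses associativity and nullary operations to verify the criterion.

The idea of first determining the unit and then studying a cocategory object comes from [FLK]. Reducing coherence to a dense subcategory of discrete objects is the method used for autoequivalences by Toën, Lurie, Barwick–Schommer-Pries and [AGG].

## 2. Preliminaries

We write $P(a_1,\dots,a_n;c)$ for operation spaces. Trees $T\in\Omega$ are regarded as the free operads they generate. Edges are ordered so that the root is least. The corolla $C_n$ has root $0$ and leaves $1,\dots,n$, and $\partial C_n$ is the coproduct of its $n+1$ edges. The *elementary* trees are $\eta$ and the corollas. A *stump* is a nullary vertex. Operads used as targets of algebras may be large.

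### 2.1. Results used

**(F1)** The functor $P\mapsto\mathrm{Map}(-,P)|_\Omega$ identifies $\mathrm{Op}$ with the complete Segal presheaves on $\Omega$ [HM, Theorem 3.1.4]; see also [B, CHH]. Thus $\mathrm{Op}$ is the localization of $\mathcal P(\Omega)$ at the Segal core inclusions and at $J\to\eta$, where $J$ is the nerve of the free isomorphism.

In particular, each tree is the colimit of its elementary subtrees. Restriction to $\Omega^n$ is fully faithful on functors $\mathrm{Op}^n\to\mathrm{Op}$ that preserve colimits in each variable. The same statements hold for $\mathrm{Cat}=\mathrm{Op}_{/\eta}\subset\mathrm{Op}$ and $\Delta\subset\Omega$.

**(F2)** The functor $\otimes$ underlies a biclosed symmetric monoidal structure with unit $\eta$. For a category $K$ and a symmetric monoidal category $V$, there are natural equivalences
$$\mathrm{Map}(K\otimes P,R)\simeq\mathrm{Map}(K,\mathrm{Alg}_P(R)),\qquad \mathrm{Alg}_{P\otimes Q}(V)\simeq\mathrm{Alg}_P(\mathrm{Alg}_Q(V)).$$
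Here $\mathrm{Alg}_Q(V)$ has the pointwise tensor product [HA, §§2.2.5, 3.2.4]. It follows that $P\mapsto\mathrm{Alg}_P(R)$ takes colimits to limits.

**(F3)** Let $V$ be presentably symmetric monoidal, and let $a=(a_u)_{u\in U}$ be a finite family of colours of $P$. The free $P$-algebra on objects $x_u\in V$ placed in the colours $a_u$ is given by
$$c\longmapsto \mathop{\mathrm{colim}}_{(p:S\to U)\in\mathrm{Fin}_{/U}^{\simeq}}\ P(a\circ p;c)\otimes\bigotimes_{s\in S}x_{p(s)}.\tag{1}$$
See [HA, §3.1.3].

**(F4)** The objects of $\mathrm{Env}(P)$ are finite tuples of colours. A morphism is a map of indexing sets together with an operation for each fibre. Operad maps from $P$ to a presentably symmetric monoidal $V$ correspond to colimit-preserving symmetric monoidal functors $\mathcal P(\mathrm{Env}\,P)\to V$ [HA, §§2.2.4, 4.8.1].

**(F5)** The space of autoequivalences of $\mathrm{Op}$ is contractible [AGG].

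An algebra over a tree $T$ in a symmetric monoidal category $\mathcal C$ consists of an object for each edge and a structure map for each vertex. If $\mathcal C$ has finite coproducts, the free $T$-algebra on objects $(g_t)$ is therefore given recursively by
$$F(t)=g_t\quad(t\text{ a leaf}),\qquad F(\mathrm{out}\,v)=g_{\mathrm{out}\,v}\sqcup\bigotimes_{t\in\mathrm{in}\,v}F(t).\tag{2}$$

Inclusions of suboperads are monomorphisms. Applying this to full suboperads shows that every colour of a colimit of operads is equivalent to the image of a colour of one of its terms.

### 2.2. Thin operads and fibres

An operad $O$ is *thin* if its space of colours is a set and every operation space is empty or contractible. Trees are thin.

If $O$ is thin, then $\mathrm{Map}(P,O)$ is a set. It consists of those functions on equivalence classes of colours that take the profile of each operation of $P$ to the profile of an operation of $O$. Consequently, to construct a cocone with thin vertex, or a natural transformation to a functor with thin values, it suffices to give the components and check compatibility on colours.

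Call a colour $e$ of a thin operad $O$ *indecomposable* if the following holds. Whenever a tree $T$ has exactly one leaf, and $T\to O$ takes the leaf and the root to $e$, the tree $T$ is linear and all its edges go to $e$.

Every edge of a tree is indecomposable. For a poset $E$, let $O_E$ be the thin operad with colours $E$ whose operations are the identities and the profiles $(a_1,\dots,a_n;e)$ with $n\ge0$ and all $a_i>e$. Every colour of $O_E$ is indecomposable.

**Lemma 2.1.** *If $e$ is indecomposable, the fibre functor $\mathrm{Op}_{/O}\to\mathrm{Cat}$, $P\mapsto P_e=P\times_O\eta$, preserves colimits.*

*Proof.* The category $\mathrm{Op}_{/O}$ is the localization of $\mathcal P(\Omega)_{/O}$ at the maps listed in (F1), taken over $O$. Pullback along $e$ is a colimit-preserving functor $\mathcal P(\Omega)_{/O}\to\mathcal P(\Delta)$ that takes operads to categories. So it suffices to show that it takes those maps to categorical equivalences.

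The map $J\to\eta$ pulls back to itself or to $\emptyset\to\emptyset$. Given $T\to O$, indecomposability shows that $T\times_O\eta$ is the disjoint union of the maximal linear subtrees of $T$ lying over $e$. This is a disjoint union of simplices, and the Segal core of $T$ pulls back to the union of their spines. ∎

## 3. Recognizing the tensor product of two corollas

### 3.1. Covariant maps

Let $L$ be a family of colours of an operad $A$. We also write $L$ for its image under a map out of $A$. A morphism of $A$-algebras is *$L$-invertible* if it is invertible at each colour in $L$.

Call $f:A\to B$ *$L$-covariant* if, for every operad $R$:

* the functor $f^*:\mathrm{Alg}_B(R)\to\mathrm{Alg}_A(R)$ is conservative;
* every $L$-invertible morphism $f^*b\to a$ has an $f^*$-cocartesian lift with source $b$.

In that case, fix values $x=(x_l)_{l\in L}$ in $R$. The functor on fibres
$$\mathrm{Alg}_B(R)_x\to\mathrm{Alg}_A(R)_x\tag{3}$$
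is a conservative cocartesian fibration, that is, a left fibration.

**Lemma 3.1.** *$L$-covariant maps are stable under cobase change. If $f:A\to B$ and $gf:A\to C$ are $L$-covariant, then so is $g$.*

*Proof.* The first claim holds because pushouts of operads give pullbacks of categories of algebras.

For the second, $g^*$ is conservative because $f^*g^*$ is. Given an $L$-invertible $\alpha:g^*c\to b$, let $\gamma$ be a $(gf)^*$-cocartesian lift of $f^*\alpha$ with source $c$. Since $f^*$ is conservative and has cocartesian lifts of $f^*\alpha$, every lift of $f^*\alpha$ is $f^*$-cocartesian. Hence $g^*\gamma\simeq\alpha$, and $\gamma$ is $g^*$-cocartesian by [HTT, 2.4.1.3]. ∎

Call a product $\star$ *linear* if $\eta$ is a unit for it and there are equivalences
$$(K\otimes P)\star Q\simeq K\otimes(P\star Q)\simeq P\star(K\otimes Q),$$
natural in $K\in\mathrm{Cat}$ and $P,Q\in\mathrm{Op}$. The product $\otimes$ is linear.

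For any product, $\mathrm{Map}(-\star Q,R)$ and $\mathrm{Map}(P\star-,R)$ take colimits to limits. By (F1) they are represented by operads $H_QR$ and $H'_PR$, which are large if $R$ is. If $\star$ is linear, (F2) gives natural equivalences of categories
$$\mathrm{Alg}_P(H_QR)\simeq\mathrm{Alg}_{P\star Q}(R)\simeq\mathrm{Alg}_Q(H'_PR).\tag{4}$$

**Lemma 3.2.** *Let $\star$ be linear. The map $\coprod_{i=0}^nQ\simeq\partial C_n\star Q\to C_n\star Q$ is covariant with respect to the colours of the summands $i\ge1$. The same holds with the two variables exchanged.*

*Proof.* By (4), it suffices to show that $\partial C_n\to C_n$ is covariant with respect to the leaves. The functor $\mathrm{Alg}_{C_n}(R)\to\mathrm{Alg}_{\partial C_n}(R)$ is a base change of the source–target functor
$$\mathrm{Fun}([1],\mathrm{Env}\,R)\to\mathrm{Env}\,R\times\mathrm{Env}\,R.$$
This functor is conservative. Postcomposition gives cocartesian lifts of morphisms that are invertible on the source. ∎

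Fix $n,m\ge0$. Let $D=D_{n,m}$ be the operad freely generated by colours $(i,j)$, for $0\le i\le n$ and $0\le j\le m$, and the following operations:

* for each $i$, *row $i$*, with profile $((i,1),\dots,(i,m);(i,0))$;
* for each $j$, *column $j$*, with profile $((1,j),\dots,(n,j);(0,j))$.

Put $L=\{(i,j):i,j\ge1\}$. For any product with unit $\eta$ we have a map
$$D\simeq(\partial C_n\star C_m)\sqcup_{\partial C_n\star\partial C_m}(C_n\star\partial C_m)\longrightarrow C_n\star C_m.$$

**Lemma 3.3.** *If $\star$ is linear, then $D\to C_n\star C_m$ is $L$-covariant.*

*Proof.* Put $L'=\{(i,j):i\ge1\}$ and $L''=\{(i,j):j\ge1\}$. By Lemma 3.2 and cobase change, the maps from $\partial C_n\star C_m$ to $D$ and to $C_n\star C_m$ are $L'$-covariant. By Lemma 3.1, $D\to C_n\star C_m$ is $L'$-covariant. Symmetrically, it is $L''$-covariant.

Cocartesian morphisms compose. So it suffices to factor an $L$-invertible morphism $\alpha$ of $D$-algebras as an $L'$-invertible morphism followed by an $L''$-invertible one.

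The restriction $(\alpha_0,\dots,\alpha_n)$ of $\alpha$ to the rows factors as
$$(\mathrm{id},\alpha_1,\dots,\alpha_n)\circ(\alpha_0,\mathrm{id},\dots,\mathrm{id}).$$
The right-hand factor is $L'$-invertible, so it has a cocartesian lift $\alpha'$ to $D$-algebras with the same source as $\alpha$. Then $\alpha\simeq\alpha''\alpha'$, with $\alpha''$ lying over the left-hand factor. The morphism $\alpha''$ is invertible on row $0$ and on $L$, hence on $L''$. ∎

### 3.2. Rigid families

Call a finite family $L$ of colours of $P$ *rigid* if the terminal algebra $\mathbf 1\in\mathrm{Alg}_P(\mathcal S)$ is free on one generator for each member of $L$. Equivalently,
$$\mathrm{Map}(\mathbf 1,A)\xrightarrow{\ \simeq\ }\prod_{l\in L}A(l)\quad\text{for all }A\in\mathrm{Alg}_P(\mathcal S).\tag{5}$$
By (1), the empty family is rigid exactly when $P$ is *unital*, meaning that all the spaces $P(;c)$ are contractible.

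Let $P[L]$ be obtained from $P$ by attaching a copy of $C_0$ along $\eta\to C_0$ at each member of $L$. Its algebras in $\mathcal S$ are $P$-algebras with a point in each $A(l)$. Thus
$$L\text{ is rigid in }P\iff P[L]\text{ is unital}.\tag{6}$$
By (2), the leaves of a tree form a rigid family.

### 3.3. The criterion

We return to $D=D_{n,m}$ and its family $L$. Let $T'$ be the tree obtained by grafting rows $1,\dots,n$ onto column $0$. Let $T''$ be obtained by grafting columns $1,\dots,m$ onto row $0$. Both have leaves $L$ and root $(0,0)$. Their total composites give maps from $C=C_{nm}$, and $D\simeq T'\sqcup_{\partial C}T''$. Define
$$Y=Y_{n,m}=T'\sqcup_CT''.$$
We need three properties of $Y$.

* *The map $D\to Y$ is $L$-covariant.* It is a cobase change of the codiagonal $C\sqcup_{\partial C}C\to C$. The codiagonal is $L$-covariant by Lemma 3.1, applied to $C\to C\sqcup_{\partial C}C\to C$.
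* *The family $L$ is rigid in $Y$.* Condition (5) holds for $T'$, $C$ and $T''$, and passes to the pullback of their categories of algebras.
* *Each colour of $Y$ has a contractible endomorphism space.* The defining pushout lies over $O_E$, where $E$ is the product of the edge posets of $C_n$ and $C_m$. By Lemma 2.1, every fibre of $Y\to O_E$ is $\eta$.

**Proposition 3.4.** *Suppose that $D\to X$ is $L$-covariant and that $L$ is rigid in $X$. Then $X\simeq Y$ under $D$.*

*Proof.* For each colour $c$ of $D$ there is a subset $L_c\subseteq L$ and an operation of $D$ with inputs $L_c$ and output $c$. In particular $L_{(0,0)}=L$, and $L_c=\{c\}$ for $c\in L$. Rigidity and (1) give
$$\mathop{\mathrm{colim}}_{S\in\mathrm{Fin}_{/L}^\simeq}X(S;c)\simeq\mathrm{pt}.$$
The object $L_c$ of the indexing groupoid has no nontrivial automorphisms, and $X(L_c;c)$ is nonempty. Hence
$$X(L_c;c)\simeq\mathrm{pt},\qquad X(S;c)=\emptyset\quad\text{for }S\not\cong L_c.\tag{7}$$
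The same holds for $Y$.

By (7) for $c=(0,0)$, the two total composites $C\to X$ are homotopic relative to $\partial C$. This gives a map $\varphi:Y\to X$ under $D$. It is $L$-covariant by Lemma 3.1.

Let $V$ be presentably symmetric monoidal, and let $x\in V^L$. By (1) and (7), the free algebras $F_X(x)$ and $F_Y(x)$ both have value $\bigotimes_{l\in L_c}x_l$ at each colour $c$ of $D$. Every colour of $Y$ comes from $D$, so the canonical map $F_Y(x)\to\varphi^*F_X(x)$ is an equivalence. Both free algebras restrict to $x$ on $L$, so they are initial in the fibres over $x$.

The left fibration $\mathrm{Alg}_X(V)_x\to\mathrm{Alg}_Y(V)_x$ of (3) therefore takes an initial object to an initial object. Such a left fibration is an equivalence. Letting $x$ vary, we obtain $\mathrm{Map}(X,V)\simeq\mathrm{Map}(Y,V)$.

By (F4), $\varphi$ induces an equivalence $\mathcal P(\mathrm{Env}\,Y)\simeq\mathcal P(\mathrm{Env}\,X)$. So $\mathrm{Env}(\varphi)$ is fully faithful, and every object of $\mathrm{Env}\,X$ is a retract of an object in its image [HTT, 5.1.6.8]. In particular $\varphi$ is fully faithful.

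Let $z$ be a colour of $X$, and write $(z)$ as a retract of $(\varphi y_1,\dots,\varphi y_r)$. The section consists of a unary operation $z\to\varphi y_i$ for one index $i$, and nullary operations for the other indices. Inserting those nullary operations into the retraction exhibits $z$ as a retract of $\varphi y_i$. Since $\varphi y_i$ has a contractible endomorphism space, $z\simeq\varphi y_i$. Thus $\varphi$ is also essentially surjective. ∎

**Corollary 3.5.** *$C_n\otimes C_m\simeq Y_{n,m}$ under $D_{n,m}$.*

*Proof.* Covariance is Lemma 3.3. For rigidity, regard an algebra $A$ over $C_n\otimes C_m$ as a $C_n$-algebra $A_1\times\dots\times A_n\to A_0$ in $\mathrm{Alg}_{C_m}(\mathcal S)$. Then
$$\mathrm{Map}(\mathbf 1,A)\simeq\prod_{i\ge1}\mathrm{Map}(\mathbf 1,A_i)\simeq\prod_{i,j\ge1}A(i,j).\qquad∎$$

## 4. Tensor products of trees

**Proposition 4.1.** *For trees $T_1,\dots,T_n$, the operad $X=T_1\otimes\dots\otimes T_n$ is thin. Its set of colours is the product $E$ of the sets of edges of the $T_i$.*

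*Proof.* Give $E$ the product order.

*Step 1: a cell structure.* Let $j_{r,d}$ be the pushout product of $\partial C_r\to C_r$ with the map of spaces $S^{d-1}\to\mathrm{pt}$. Its target is $C_r$. We call a cobase change of $j_{r,d}$ the attachment of a *$d$-cell*.

By Corollary 3.5, the pushout product of $j_{r,0}$ and $j_{s,0}$ with respect to $\otimes$ is a cobase change of $j_{rs,1}$. Hence the pushout product of $j_{r,d}$ and $j_{s,d'}$ is a cobase change of $j_{rs,d+d'+1}$. The inputs of this cell are the pairs of inputs, and its output is the pair of outputs.

A tree is obtained from its set of edges by attaching a $0$-cell for each vertex. It follows that $X$ is obtained from $\coprod_E\eta$ by attaching finitely many cells, with two properties:

* the $0$-cells are the vertices of one $T_i$, with the other coordinates fixed;
* every input of a cell is strictly greater than its output.

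We thus obtain a map $X\to O_E$, one cell at a time. For each cell, $\partial C_r\to C_r$ is an equivalence on the fibre over any $e\in E$. By Lemma 2.1 so is $j_{r,d}$, and therefore $X_e\simeq\eta$. This shows that the space of colours of $X$ is $E$, that $X(e;e)\simeq\mathrm{pt}$, and that all inputs of an operation with output $e$ are $\ge e$.

Every operation of $X$ is, up to homotopy and permutation of inputs, an identity or a composite of $0$-cells. Indeed, the components of such operations form a suboperad. Each stage of the cell structure maps into it, because $j_{r,d}$ has a section for $d\ge1$.

*Step 2: operation spaces.* We prove by descending induction on $e$ that $X(a;e)$ is empty or contractible for every finite family $a=(a_u)_{u\in U}$.

We may assume that $X(a;e)$ is nonempty and that $a$ is not the one-element family $(e)$. An operation in $X(a;e)$ is then a composite whose last factor is a $0$-cell. After reordering the trees, this $0$-cell comes from a vertex $v$ of $T_1$. Write $e=(e_1,e')$ and $X=T_1\otimes X'$, so that $e_1=\mathrm{out}\,v$. The first coordinate of each $a_u$ is strictly greater than $e_1$.

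Let $F$ be the free $X$-algebra in $\mathcal S$ with one generator of colour $a_u$ for each $u\in U$. As a $T_1$-algebra in $\mathrm{Alg}_{X'}(\mathcal S)$, it is free on objects $g_t$, where $g_t$ is the free $X'$-algebra on the generators with first coordinate $t$. In particular $g_{e_1}$ is initial. By (2), the structure map
$$\prod_{t\in\mathrm{in}\,v}F(t,e')\longrightarrow F(e)\tag{8}$$
is an equivalence.

Regard the free commutative monoid $\mathrm{Fin}_{/U}^\simeq$ on $U$ as an $X$-algebra. It receives a canonical algebra map from $F$. By (1), the fibre of this map over $p:S\to U$, in colour $c$, is $X(a\circ p;c)$. Taking the fibres of (8) over $\mathrm{id}_U$ gives
$$\coprod_{U=\bigsqcup_{t\in\mathrm{in}\,v}U_t}\ \prod_{t\in\mathrm{in}\,v}X\big(a|_{U_t};(t,e')\big)\ \simeq\ X(a;e).$$
In a nonempty summand, $u\in U_t$ forces the first coordinate of $a_u$ to be $\ge t$. No edge lies above two different inputs of $v$, so at most one summand is nonempty. That summand is contractible by induction. ∎

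**Corollary 4.2.** *For each $n\ge0$, the space of natural endomorphisms of the $n$-fold tensor product $\otimes^n:\mathrm{Op}^n\to\mathrm{Op}$ is contractible.*

*Proof.* By (F1) we may restrict to $\Omega^n$, where the values are thin. The natural endomorphisms therefore form a set, and each is determined by its effect on colours. Every colour comes from a map $(\eta,\dots,\eta)\to(T_1,\dots,T_n)$, so it is fixed by naturality. ∎

**Lemma 4.3.** *Let $\mathcal A$ be $\mathrm{Op}$ or $\mathrm{Cat}$. Let $F:\mathcal A\times\mathrm{Op}\to\mathrm{Op}$ preserve colimits in each variable, with $F(\eta,\eta)\simeq\eta$. Each pair of edges of trees $S,T$ then determines a "standard" colour of $F(S,T)$.*

*Suppose that for all elementary trees $A\in\mathcal A$ and $B$ there is an equivalence $F(A,B)\simeq A\otimes B$ that matches the standard colours of each pair of edges. Then $F$ is naturally equivalent to $\otimes$.*

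*Proof.* For trees $S\in\mathcal A$ and $T$, the operad $F(S,T)$ is the colimit of the $F(A,B)$ over the elementary subtrees $A\subseteq S$ and $B\subseteq T$. All colours of the $F(A,B)$ are standard, hence so are all colours of $F(S,T)$.

The maps $F(A,B)\simeq A\otimes B\to S\otimes T$ are compatible on colours. Since $S\otimes T$ is thin, they define a map $F(S,T)\to S\otimes T$. These maps are natural on colours, so they form a natural transformation. By (F1) it extends to a transformation $F\to\otimes$. This is an equivalence on elementary trees, and therefore everywhere. ∎

**Remark 4.4.** Lemma 5.4.2 of the arXiv version of [HM] asserts that the tensor product of a forest with any $\Sigma$-free operad in sets is the strict Boardman–Vogt product. That statement is too general, which is why we proved Proposition 4.1 directly.

For a counterexample, let $K$ be a poset whose classifying space $|K|$ is a circle. Form a thin, $\Sigma$-free operad $Q$ by adjoining to $K$ two colours $b,r$ and a binary operation $(x,b;r)$ for each $x\in K$. Algebras over $C_0\otimes Q$ in $\mathcal S$ are $Q$-algebras under $\mathbf 1$. The free one on a generator of colour $b$ has value
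$$(|K|\times S^0)\sqcup_{|K|}\mathrm{pt}\simeq|K|\sqcup\mathrm{pt}$$
at $r$. By (1), $C_0\otimes Q$ is not an operad in sets. Proposition 4.1 gives discreteness in the case needed in [HM], where all the factors are forests.

## 5. The unit

**Lemma 5.1.** *Let $G:\mathrm{Op}\to\mathrm{Op}$ preserve colimits, and let $\varepsilon:G\to\mathrm{id}$ be a natural transformation. For every edge $e$ of a tree $T$, the induced map $G(\eta)\to G(T)_e$ is an equivalence. Moreover, the space $\mathrm{Nat}(G,\mathrm{id})$ is contractible.*

*Proof.* First let $e$ be an edge of a corolla $C$, and write $u:G(\eta)\to G(C)_e$ for the induced map. Graft a unary vertex at $e$ to obtain $C^+=C\sqcup_\eta C_1$, with new external edge $e'$. Let $d:C\to C^+$ be the inner face and $s:C^+\to C$ the degeneracy that collapses the new vertex. Then $d(e)=e'$ and $sd=\mathrm{id}$.

Lemma 2.1 gives $G(C^+)_{e'}\simeq G(C_1)_{e'}$. Consider the composite
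$$r:G(C)_e\xrightarrow{G(d)}G(C^+)_{e'}\simeq G(C_1)_{e'}\longrightarrow G(\eta),$$
whose last map is induced by $C_1\to\eta$. We have $ru\simeq\mathrm{id}$, because $\eta\xrightarrow{e'}C_1\to\eta$ is the identity. We have $ur\simeq\mathrm{id}$, because $sd=\mathrm{id}$ and $s|_{C_1}$ is the composite $C_1\to\eta\xrightarrow{e}C$. So $u$ is an equivalence.

For a general tree, Lemma 2.1 expresses $G(T)_e$ as the colimit of the fibres for the elementary subtrees. Only $e$ and its adjacent corollas contribute, and the maps between their contributions are equivalences. This proves the first claim.

Since trees are thin, $\mathrm{Nat}(G,\mathrm{id})$ is a set, and an element is determined by its effect on the colours of the operads $G(T)$. By the first claim these colours all come from $G(\eta)$. Naturality determines their images, because the map $G(\eta)\to\eta$ is unique. ∎

**Proposition 5.2.** *If a product $\star$ has a unit $I$, then $I\simeq\eta$.*

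*Proof.* For every operad $X$, the composite
$$\mathrm{Map}(X,I)\to\mathrm{Nat}(X\star-,\,I\star-)\to\mathrm{Map}(X\star I,\,I\star I)$$
is an equivalence. The middle space is empty or contractible by Lemma 5.1. Hence so is $\mathrm{Map}(X,I)$.

Also $I\ne\emptyset$, since $I\star\eta\simeq\eta$. So $I$ is thin and has exactly one colour. It remains to exclude a map $C_m\to I$ with $m\ne1$.

Suppose there is one. Put $G=-\star\eta$. The map $\eta\to I$ gives a transformation $\varepsilon:G\to\mathrm{id}$. Since $G(C_m)$ maps to $G(I)\simeq\eta$, it has only unary operations. Thus $\varepsilon:G(C_m)\to C_m$ factors through $\partial C_m$.

If $m\ge2$, let $T$ be $C_m$ with stumps on all leaves but one. If $m=0$, let $T$ be $C_2$ with a stump on one leaf. In both cases $T$ has exactly one leaf and exactly one vertex of valence $m$. Let $T^-\subset T$ be the suboperad generated by all the edges and the remaining vertices. It has no unary operation from the leaf to the root.

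Writing $T$ as the colimit of its elementary subtrees shows that $G(T)\to T$ factors through $T^-$. Now apply naturality to the map $C_1\to T$ that picks out the leaf and the root. It follows that $G(C_1)$ has no morphism over the nonidentity arrow of $C_1$. By Lemma 5.1, $G(\partial C_1)\to G(C_1)$ is an equivalence.

Let $H$ be the right adjoint of $G$. For every $R$, all mapping spaces of the underlying category of $HR$ are then contractible. So its space of objects, $\mathrm{Map}(G(\eta),R)$, is empty or contractible. Taking $R=G(\eta)\sqcup G(\eta)$ gives $G(\eta)=\emptyset$.

By Lemma 5.1, $G$ takes every tree to $\emptyset$. It therefore takes every operad to $\emptyset$, which contradicts $G(I)\simeq\eta$. ∎

## 6. Multiplication by a category

**Lemma 6.1.** *If $\Phi:\mathrm{Cat}\to\mathcal S$ preserves colimits and $\Phi([0])\simeq\mathrm{pt}$, then $\Phi([1])\simeq\mathrm{pt}$.*

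*Proof.* Put $K=\Phi([1])$, with its two endpoints $k_0,k_1$. Let $K'$ be the cofibre of $S^0\to K$, and let $\Psi$ be the right adjoint of $\Phi$.

The category $\Psi Z$ has space of objects $Z$ and space of arrows $\mathrm{Map}(K,Z)$. The endomorphism space of an object $z$ is $\mathrm{Map}_*(K',(Z,z))$. So the set $[K',Z]_*$ is a monoid, naturally in the pointed space $Z$. This gives a comultiplication $K'\to K'\vee K'$ whose composites with both projections are homotopic to the identity.

Each component of $K'$ is sent into one of the two wedge summands, so one of the projections sends it to the base component. Hence $K'$ is connected, and every component of $K$ contains $k_0$ or $k_1$. If these lay in different components, all mapping spaces of $\Psi(S^0)$ would be contractible. This is impossible, as its space of objects is $S^0$. So $K$ is connected and $K'\simeq K\vee S^1$.

Take $Z$ to be an Eilenberg–Mac Lane space. By the Eckmann–Hilton argument, the monoid structure on $[K',Z]_*$ is addition of cohomology classes. Thus every endomorphism of the base point of $\Psi Z$ is invertible. Equivalently, the map $\pi_1Z\to[K',Z]_*$ induced by the collapse $K'\to S^1$ is bijective. It follows that $K$ is acyclic.

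Finally we recall why a co-H-space has free fundamental group. The comultiplication embeds $\Gamma=\pi_1K'$ in the preimage of the diagonal under $\Gamma*\Gamma\to\Gamma\times\Gamma$. This preimage meets all conjugates of the two free factors trivially, so it is free by the Kurosh subgroup theorem.

The subgroup $\pi_1K\subseteq\Gamma$ is therefore free. It is also perfect, and hence trivial. So $K$ is simply connected and acyclic, and thus contractible. ∎

**Lemma 6.2.** *The category $\mathrm{Op}_{/C_m}$ is equivalent to the category of tuples $(A_0,\dots,A_m;M)$, where the $A_i$ are categories and*
$$M:A_1^{\mathrm{op}}\times\dots\times A_m^{\mathrm{op}}\times A_0\to\mathcal S.$$
*A morphism consists of functors $f_i:A_i\to A_i'$ and a map $M\to f^*M'$. The $A_i$ are the fibres over the edges, and $M$ records the operations over the vertex.*

*Proof.* A tree over $C_m$ is of one of two kinds. Either it is linear and lies over one edge, or it has exactly one vertex over the vertex of $C_m$, with a linear tree attached at each of the $m+1$ adjacent edges. The trees of the first kind form $m+1$ copies of $\Delta$. Those of the second kind form $\Delta^{m+1}$.

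A presheaf on $\Omega_{/C_m}$ is accordingly a tuple of simplicial spaces $A_i$, together with an $(m+1)$-fold simplicial space over their external product. The latter is the same as a presheaf on $\prod_i\Delta_{/A_i}$.

The complete Segal conditions say two things. First, each $A_i$ is a category. Second, this presheaf inverts the maps that preserve the last vertex in the factors $i\ge1$ and the first vertex in the factor $i=0$.

The last-vertex functor $\Delta_{/A}\to A$ is the localization at the maps preserving the last vertex. This is a theorem of Joyal and Stevenson [S]; see also the introduction of [BS]. Dually, the first-vertex functor $\Delta_{/A}\to A^{\mathrm{op}}$ is the localization at the maps preserving the first vertex. These functors are natural in $A$, and localizations are stable under finite products. The lemma follows. ∎

In this description, a colimit is computed by taking the colimits of the $A_i$, and then the colimit of the left Kan extensions of the functors $M$. Also, the functor
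$$(A_\bullet;M)\longmapsto\mathop{\mathrm{colim}}M\tag{9}$$
preserves colimits, since it is left adjoint to $Z\mapsto([0],\dots,[0];Z)$.

**Proposition 6.3.** *If $\star$ is a product with unit $\eta$, then $K\star P\simeq K\otimes P\simeq P\star K$, naturally in $K\in\mathrm{Cat}$ and $P\in\mathrm{Op}$.*

*Proof.* By symmetry it suffices to treat $K\star P$. By Lemma 4.3 and the unit equivalences, we need only identify $[1]\star C_m$.

The maps $K\to\eta$ make $K\mapsto K\star C_m$ a colimit-preserving functor $\mathrm{Cat}\to\mathrm{Op}_{/C_m}$. By Lemma 5.1, its fibre over each edge is $K$, naturally in $K$. Thus $[r]\star C_m$ corresponds to a functor
$$M_r:([r]^m)^{\mathrm{op}}\times[r]\to\mathcal S,$$
and $M_0=\mathrm{pt}$. We claim that
$$M_1(i_1,\dots,i_m;j)\simeq\begin{cases}\mathrm{pt}&\text{if all }i_l\le j,\\ \emptyset&\text{otherwise.}\end{cases}\tag{10}$$

The functor $M_2$ is the pushout of the left Kan extensions of $M_1$ from $\{0,1\}$ and from $\{1,2\}$, over the left Kan extension of $M_0$ from $\{1\}$. Write $x=(i_1,\dots,i_m;j)$, and let $x'$ be its image under $[1]\cong\{0,2\}\subset[2]$. Each of the two degeneracies $[2]\to[1]$ gives a retraction of $M_1(x)\to M_2(x')$. There are three cases.

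*Case $j=0$.* The Kan extensions from $\{1,2\}$ and $\{1\}$ are empty at $x'$, so only $\{0,1\}$ contributes to $M_2(x')$. Use the degeneracy that collapses $\{0,1\}$. The resulting retraction factors through the value at $x$ of the Kan extension of $M_0$ from $\{0\}\subset[1]$. That value is a point if all $i_l=0$, and is empty otherwise. Since $M_1(x)$ is a retract of it, (10) holds.

*Case $j=1$ and some $i_l=1$.* Now only $\{1,2\}$ contributes to $M_2(x')$. Use the degeneracy that collapses $\{1,2\}$. It exhibits $M_1(x)$ as a retract of the value at $x$ of the Kan extension of $M_0$ from $\{1\}\subset[1]$. That value is a point.

*Case $x=(0,\dots,0;1)$.* This object is terminal in $([1]^m)^{\mathrm{op}}\times[1]$, so $M_1(x)\simeq\mathrm{colim}\,M_1$. This space is contractible by Lemma 6.1, applied to the composite of $K\mapsto K\star C_m$ with (9).

This proves (10). So $[1]\star C_m$ is thin, its colours are exactly the standard ones, and its operations are given by a rule that does not depend on $\star$. The same description therefore holds for $[1]\otimes C_m$. This gives the equivalence required by Lemma 4.3. ∎

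## 7. Proof of Theorem A

Let $\star$ be an associative product with a unit. The unit is $\eta$ by Proposition 5.2. Proposition 6.3 and associativity give natural equivalences
$$(K\otimes P)\star Q\simeq K\star(P\star Q)\simeq K\otimes(P\star Q)\simeq(P\star Q)\star K\simeq P\star(K\otimes Q).$$
So $\star$ is linear. By Lemma 3.3 and Proposition 3.4,
$$L\text{ rigid in }C_n\star C_m\ \Longrightarrow\ C_n\star C_m\simeq Y_{n,m}\text{ under }D_{n,m}.\tag{11}$$
We verify rigidity first for $n=m=0$, then for $n=0$, and then in general.

**Lemma 7.1.** *The two maps $\eta\star C_0\to C_0\star C_0\leftarrow C_0\star\eta$ are equivalences.*

*Proof.* Put $W=H'_{C_0}\mathcal S$, so that $\mathrm{Alg}_Q(W)\simeq\mathrm{Alg}_{C_0\star Q}(\mathcal S)$ by (4). The map $\eta\to C_0$ induces an operad map $\pi:W\to\mathcal S$. By Lemma 3.2 with $n=0$, each functor
$$\mathrm{Alg}_Q(W)\to\mathrm{Alg}_Q(\mathcal S)\tag{12}$$
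is a left fibration. These functors, and the restriction functors in $Q$, preserve terminal objects, since all are restriction functors between categories of algebras in $\mathcal S$.

The category $\mathrm{Alg}_{C_0}(W)\simeq\mathrm{Alg}_{C_0\star C_0}(\mathcal S)$ has an initial object. It consists of a colour $w$ and an operation $\alpha\in W(;w)$. Initiality implies that
$$W(w;w)\to W(;w),\qquad f\mapsto f\circ\alpha,\tag{13}$$
is an equivalence. Put $N=\pi(w)$. We show by an Eckmann–Hilton argument that $N$ is contractible.

The underlying category $\mathrm{Alg}_\eta(W)\simeq\mathrm{Alg}_{C_0}(\mathcal S)$ is the category of pointed spaces. So there is a map $p:\mathbf 1\to w$ from its terminal object, and $\pi(p)$ is a base point of $N$.

Regard the first projection $N\times N\to N$ as a $C_2$-algebra. The base point, taken in all three colours, gives a map to it from the terminal $C_2$-algebra. Lift this map along (12), starting at the terminal object of $\mathrm{Alg}_{C_2}(W)$. By uniqueness of lifts for $Q=\eta$, the lift is equivalent to $p$ in each colour. We obtain an operation $\mu\in W(w,w;w)$ lying over the first projection.

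The unary operations $\mu(-,\alpha)$ and $\mu(\alpha,-)$ have the same image $\mu(\alpha,\alpha)$ under (13), so they are homotopic. Their images under $\pi$ are the identity of $N$ and a constant map. Hence $N$ is contractible.

The functors $\mathrm{Alg}_{C_0}(W)\to\mathrm{Alg}_\eta(W)\to\mathcal S$ are conservative. So the initial algebra over $C_0\star C_0$ is terminal, which means that $L=\emptyset$ is rigid. By (11), $C_0\star C_0\simeq Y_{0,0}=C_0$. Both maps in the statement are now endomorphisms of $C_0$, and hence equivalences. ∎

**Lemma 7.2.** *For every operad $P$, the operad $C_0\star P$ is unital.*

*Proof.* Write $\iota_R:R\simeq\eta\star R\to C_0\star R$ for the natural map, and take $R=C_0\star P$. By naturality of the associativity equivalence, $\iota_R$ is equivalent to
$$(\eta\star C_0)\star P\to(C_0\star C_0)\star P.$$
So $\iota_R$ is an equivalence by Lemma 7.1.

Let $c$ be a colour of $R$, and put $N=R(;c)$. Let
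$$B=\eta\sqcup_{N\otimes\eta}(N\otimes C_0)$$
be the free operad on a colour $c$ and a space $N$ of nullary operations with output $c$. There is a map $B\to R$ for which $N\to B(;c)\to R(;c)$ is the identity.

The functor $C_0\star-$ preserves colimits, and it inverts $\eta\to C_0$ by Lemma 7.1. It therefore inverts $\eta\to B$, so $C_0\star B\simeq C_0$.

By naturality of $\iota$, the equivalence $N=R(;c)\to(C_0\star R)(;\iota c)$ factors through $(C_0\star B)(;\iota c)\simeq\mathrm{pt}$. Hence $N$ is contractible. ∎

*Proof of Theorem A.* By Lemma 7.2, the empty family is rigid in $C_0\star C_m$. So (11) gives
$$C_0\star C_m\simeq Y_{0,m}=C_m[\text{leaves}]\tag{14}$$
under row $0$, that is, under $\eta\star C_m\simeq C_m$.

Now let $X=C_n\star C_m$. Using associativity, preservation of colimits, and (14) twice, we obtain
$$\begin{aligned}C_0\star X&\simeq(C_0\star C_n)\star C_m\\ &\simeq C_n[\text{leaves}]\star C_m\\ &\simeq X\sqcup_{\coprod_{i=1}^nC_m}\coprod_{i=1}^n(C_0\star C_m)\\ &\simeq X[L].\end{aligned}$$
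In the third line, the copies of $C_m$ map to rows $1,\dots,n$.

The left side is unital by Lemma 7.2. Hence $L$ is rigid in $X$, by (6). By (11) and Corollary 3.5,
$$C_n\star C_m\simeq Y_{n,m}\simeq C_n\otimes C_m$$
under $D_{n,m}$. In particular this equivalence matches the standard colours. Pairs of elementary trees involving $\eta$ are handled by the unit equivalences.

Lemma 4.3 now gives $\star\simeq\otimes$. The space of such equivalences is contractible by Corollary 4.2. ∎

## 8. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* Presentable categories form an operad $\mathrm{Pr}^L$ whose operations are the functors preserving colimits in each variable. Its $\mathbb E_k$-algebras are the presentable biclosed $\mathbb E_k$-monoidal categories [HA, §4.8.1].

Let $\mathcal E\subset\mathrm{Pr}^L$ be the full suboperad on the categories equivalent to $\mathrm{Op}$. The second space in the theorem is $\mathrm{Map}(\mathbb E_k,\mathcal E)$. The first is its fibre over $\mathrm{Op}$ in the space of colours of $\mathcal E$. That space of colours is contractible by (F5). So it suffices to show that $\mathrm{Map}(\mathbb E_k,\mathcal E)$ is contractible.

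Let $\mathcal B(n)\subseteq\mathcal E(n)$ be the component of $\otimes^n$, where $\otimes^0=\eta$ and $\otimes^1=\mathrm{id}$. Since $\otimes$ is symmetric monoidal, these components are closed under composition and permutations. They therefore form a suboperad $\mathcal B\subseteq\mathcal E$.

Each $\mathcal B(n)$ is the classifying space of $\mathrm{Aut}(\otimes^n)$, so it is contractible by Corollary 4.2. Hence $\mathcal B$ is the terminal operad.

Consider any map $\mathbb E_k\to\mathcal E$. Its restriction to $\mathbb E_1$ gives an associative product with a unit. By Theorem A, this product lies in $\mathcal B(2)$ and its unit lies in $\mathcal B(0)$. The operad $\pi_0\mathbb E_1$ is generated by the product and the unit, and $\pi_0\mathbb E_1(n)\to\pi_0\mathbb E_k(n)$ is surjective for all $n$. So the map factors through $\mathcal B$. As $\mathcal B\to\mathcal E$ is a monomorphism,
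$$\mathrm{Map}(\mathbb E_k,\mathcal E)\simeq\mathrm{Map}(\mathbb E_k,\mathcal B)\simeq\mathrm{pt}.\qquad∎$$

*Proof of Corollary C.* (1) The space of $\mathbb E_k$-monoidal equivalences $\mathcal C\to\mathcal D$ is a path space in the contractible space of Theorem B. The space of equivalences of the underlying categories is contractible by (F5). So the forgetful map between them has contractible fibres.

(2) The space in question is a fibre of the forgetful map between the contractible spaces of Theorem B for $k=\infty$ and $k=1$.

(3) By [BS, Theorem E], there is a symmetric monoidal structure on $\mathrm{Op}$ for which $\mathrm{Env}$ is a symmetric monoidal functor to symmetric monoidal categories, equipped with their tensor product. That tensor product preserves colimits in each variable, and $\mathrm{Env}$ is a conservative left adjoint. So the structure on $\mathrm{Op}$ is biclosed. Now apply (1) to the identity functor. ∎

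## 9. Sharpness

The unit cannot be dropped from Theorem A, as the constant product $\emptyset$ shows. Associativity and nullary operations are also needed.

**Proposition 9.1.** *There is a commutative product on $\mathrm{Op}$ with unit $\eta$ that is not equivalent to $\otimes$.*

*Proof.* For a tree $T$, let $b(T)$ be the set of triples $(v,x,y)$, where $x\ne y$ are inputs of a vertex $v$.

A map $f:T\to T'$ takes $x,y$ to incomparable edges. The paths from $f(x)$ and $f(y)$ to the root first meet at a vertex $v'$, which they enter through distinct inputs $x',y'$. Sending $(v,x,y)$ to $(v',x',y')$ defines a functor $b:\Omega\to\mathrm{Set}$.

This functor is empty on linear trees, and $b(T)$ is the disjoint union of its values on the corollas of $T$. By (F1) it extends to a colimit-preserving functor $b:\mathrm{Op}\to\mathcal S$. Regarding spaces as operads, put
$$P\star Q=(P\otimes Q)\sqcup\big(b(P)\times b(Q)\big).$$
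This is a commutative product, and $\eta$ is a unit because $b(\eta)=\emptyset$. But $C_2\star C_2$ has $13$ colours, whereas $C_2\otimes C_2$ has $9$. ∎

Let $\mathrm{Op}^\circ\subset\mathrm{Op}$ be the full subcategory of operads without nullary operations. This is the setting of [HHM]. It is the slice of $\mathrm{Op}$ over the nonunital commutative operad, and it is generated under colimits by $\eta$ and the $C_m$ with $m\ge1$. By Corollary 3.5 it is closed under $\otimes$.

**Proposition 9.2.** *The category $\mathrm{Op}^\circ$ has a biclosed symmetric monoidal structure whose product is not equivalent to $\otimes$.*

*Proof.* The colour of the nonunital commutative operad is indecomposable. By Lemma 2.1, the underlying category functor $u:\mathrm{Op}^\circ\to\mathrm{Cat}$ preserves colimits.

For a category $K$, the natural map $K\otimes uP\to u(K\otimes P)$ is an equivalence. It suffices to check this on elementary trees, where it follows from (10).

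Consider Day convolution on $\mathrm{Fun}((\mathbb N,\le),\mathrm{Op}^\circ)$, with respect to addition. Its values in degrees $0$ and $1$ depend only on the values of the factors in those degrees. So it descends along the localization given by restriction to $\{0<1\}$. We obtain a biclosed symmetric monoidal structure on $\mathrm{Fun}([1],\mathrm{Op}^\circ)$, with unit $\mathrm{id}_\eta$ and product
$$(A\to P)\boxtimes(B\to Q)=\big(A\otimes B\to(P\otimes B)\sqcup_{A\otimes B}(A\otimes Q)\big).$$

The functor $P\mapsto(uP\to P)$ is fully faithful and preserves colimits. Its image contains the unit, and it is closed under $\boxtimes$ by the two properties of $u$ above. Thus $\mathrm{Op}^\circ$ inherits a biclosed symmetric monoidal structure with
$$P\boxtimes Q=(P\otimes uQ)\sqcup_{uP\otimes uQ}(uP\otimes Q).$$

For this structure $C_2\boxtimes C_2=D_{2,2}$. This operad is not thin, because its two total composites can differ in an algebra in sets. So it is not equivalent to $C_2\otimes C_2$. ∎
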